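\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\renewcommand{\baselinestretch}{1.18}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\gb}{\bar{g}}
\newcommand{\Db}{\bar{D}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\LARGE\bfseries A Fixed Point of Higher-Derivative Gravity\\[2mm]
at Every Order of the Derivative Expansion}\\[8mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{5mm}

\hrule\bigskip

\begin{abstract}
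We prove that the functional renormalization group flow of four-dimensional gravity, in the single-metric approximation, has a non-Gaussian fixed point at every order of the derivative expansion, with all curvature invariants up to that order retained. The fixed point has exactly three UV-attractive directions, and both Newton's constant and the Weyl-squared coupling are positive. The result holds for every smooth, monotonic cutoff profile of compact support, provided the ratio of the ghost and graviton cutoff scales exceeds a bound which depends on the order. As a formal series in the inverse ratio, the fixed point also exists when the gravitational action is not truncated at all.
\end{abstract}

\vspace{5mm}
\hrule\bigskip
\vspace{5mm}

Adding the squares of the Weyl tensor and of the Ricci scalar to the Einstein-Hilbert action makes gravity perturbatively renormalizable \cite{Stelle1}, at the price of a massive spin-2 state of negative norm, the ``poltergeist'' \cite{Stelle2}. At one loop the coupling $\lambda$ of the Weyl-squared term is asymptotically free \cite{FT,AB,BS}, while Newton's constant and the cosmological constant, measured in units of a Wilsonian cutoff, tend to finite values \cite{CP,Niedermaier}.

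In the asymptotic safety scenario \cite{Weinberg,Reuter,Eichhorn} the ultraviolet (UV) limit is instead governed by a non-Gaussian fixed point (NGFP) with finitely many UV-attractive directions. Benedetti, Machado and Saueressig \cite{BMS} found such a fixed point in the four-derivative truncation of the functional renormalization group equation (FRGE). It has three attractive directions and a repulsive one. Their Einstein backgrounds resolve only two combinations of the three curvature-squared couplings, so that $\lambda^*$ was left undetermined. The couplings were later separated by Falls, Ohta and Percacci \cite{FOP}, to first order in the inverse Newton constant, and without this expansion by Knorr \cite{Knorr}. At six derivatives, the Goroff-Sagnotti term was added to the Einstein-Hilbert truncation in \cite{GKLS}. A complete basis was treated by Baldazzi, Falls, Kluth and Knorr \cite{BFKK} in the essential scheme, where field redefinitions remove the curvature-squared terms and a single relevant direction remains.

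To our knowledge, these are the highest orders reached for pure gravity with a complete set of invariants, and the fixed points were located numerically. Results at higher order are restricted in other ways. They are obtained on spheres, where invariants of equal dimension cannot be told apart \cite{FLNR,KL,FF}, or at leading order in a large number of matter fields, where graviton loops are dropped \cite{Percacci}. For $f(R)$ truncations it is known that a fixed point, if it exists, has finitely many relevant directions \cite{Benedetti,MMS}. It has remained open whether an interacting fixed point, and the number of its relevant directions, can survive the inclusion of all invariants of arbitrarily high order.

Our main result is that they can. We work in the single-metric approximation, as in \cite{BMS,FOP,Knorr,BFKK}, and regulate the gravitons at the scale $k$ and the ghosts at the scale $sk$. For the cutoff profiles and gauges specified below we prove the following. \emph{For every $n\ge2$ there is an $s_n$ such that, for all $s>s_n$, the flow of all couplings with up to $2n$ derivatives has a NGFP with $\lambda^*>0$ and $G^*>0$. Exactly three of its directions are UV-attractive, and all others are UV-repulsive.} The position of the fixed point and its stability coefficients are given in \eqref{NGFP} and \eqref{stab}. Their leading terms do not depend on $n$. We also show that the untruncated single-metric equation has this fixed point to all orders in $1/s^2$. We make no claim for $s=1$, and return to the limitations of the result at the end.

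The mechanism is simple. The ghost loop induces a negative vacuum energy of order $s^4$, which acts as a mass term for the graviton. This damps the graviton contribution to the running of $\lambda$, until it cancels the ghost contribution at $\lambda\sim s^{-4}$. Since all higher couplings enter the FRGE multiplied by $\lambda$, their feedback can then be controlled, much as at a Banks-Zaks fixed point \cite{BZ}. That threshold effects can produce zeros of the marginal $\beta$-functions was seen in \cite{FOP} and, for Weyl gravity, in \cite{JRK}. The idea that a relative rescaling of cutoff scales can make a gravitational fixed point weakly coupled appears in \cite{CLPR}, for gravity and matter. Our graviton cutoff is a variant of the one used in \cite{CP}.

\bigskip

We start from the FRGE for the effective average action \cite{Wetterich,Reuter},
\be\label{FRGE}
\p_t\Gamma_k=\half\,{\rm STr}\Big[\big(\Gamma_k^{(2)}+\cR_k\big)^{-1}\p_t\cR_k\Big]\,,\qquad t=\log(k/k_0)\,,
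\ee
and split the metric as $g_{\mu\nu}=\gb_{\mu\nu}+h_{\mu\nu}$. The single-metric approximation consists in taking $\Gamma_k=\Gamma_k^{\rm gr}[g]+S^{\rm gf}+S^{\rm gh}$, with gauge-fixing and ghost terms of the classical form, and in setting $g=\gb$ after the second variation. At order $2n$ of the derivative expansion,
\be\label{ansatz}
\Gamma_k^{\rm gr}=\int d^4x\sqrt g\,\Big[u_0+u_1R+u_C\,C^2+u_R\,R^2+\sum_{6\le d_i\le 2n}u_i\,\cO_i\Big]\,,
\ee
where
\be
u_0=\frac{\Lambda}{8\pi G}\,,\qquad u_1=-\frac1{16\pi G}\,,\qquad u_C=\frac1{2\lambda}\,,\qquad u_R=-\frac{\omega}{3\lambda}\,.
\ee
The $\cO_i$ form a basis, modulo total derivatives, of all parity-even scalars built from the Riemann tensor and its covariant derivatives, and $d_i$ counts the derivatives of the metric. The Gauss-Bonnet term $E$ does not enter the Hessian. Its coupling in general runs logarithmically without affecting the others \cite{FOP}, and as usual we leave it out of both the fixed point condition and the counting of directions. The indices $a,b$ will label the marginal couplings $C,R$, the index $i$ all others (including $0$ and $1$), and $j$ any coupling. The dimensionless couplings are $g_j=k^{d_j-4}u_j$.

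For the gauge fixing we take
\be\label{gf}
S^{\rm gf}=\frac{\alpha}{2\lambda}\int d^4x\sqrt{\gb}\;F_\mu Y_\zeta^{\mu\nu}F_\nu\,,\qquad
F_\mu=\Db^\nu h_{\mu\nu}-\half\Db_\mu h\,,\qquad
Y_\zeta^{\mu\nu}=-\Db^2\gb^{\mu\nu}+\zeta\Rb^{\mu\nu}\,,
\ee
with arbitrary constants $\alpha>0$ and $0\le\zeta\le1$. The Faddeev-Popov operator is then $Y_{-1}$, and a third ghost accounts for the factor $(\det Y_\zeta)^{1/2}$ \cite{BC}.

To construct the cutoff, let $N$ denote trace reversal, $(Nh)_{\mu\nu}=h_{\mu\nu}-\half\gb_{\mu\nu}h$, so that $N^2=1$. The part of $\sqrt g$ quadratic in the fluctuation is $-\frac14\sqrt{\gb}\,h\cdot Nh$, and the Hessian of the cosmological term is therefore $-\half u_0N$. We write the Hessian of the two curvature-squared terms together with $S^{\rm gf}$ as $\frac1{2\lambda}N\cD$. This defines a fourth-order operator $\cD$ which depends on $\omega$ and on no other running coupling.

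We will need the spectrum of $\cD$ in flat space. There the linearized Ricci tensor is $-\half\p^2h_{\mu\nu}+\p_{(\mu}F_{\nu)}$, and the identity $C^2=E+2R_{\mu\nu}R^{\mu\nu}-\frac23R^2$ gives, at momentum $q$,
\be\label{flatform}
h\cdot N\cD h=4R_{\mu\nu}R^{\mu\nu}-\tfrac43(1+\omega)R^2+2\alpha\,q^2|F|^2\,.
\ee
Decompose $h_{\mu\nu}$ into a transverse-traceless part, a gauge part $2q_{(\mu}\xi_{\nu)}$ and a scalar part $\sigma(\delta_{\mu\nu}+2q_\mu q_\nu/q^2)$. These are mutually orthogonal with respect to both $N$ and \eqref{flatform}. The first and third parts have $F_\mu=0$ and $R_{\mu\nu}=\half q^2h_{\mu\nu}$. The gauge part has no curvature, $|F|^2=q^4\xi^2$ and $h\cdot Nh=2q^2\xi^2$. The scalar part has $R_{\mu\nu}R^{\mu\nu}=3q^4\sigma^2$, $R^2=9q^4\sigma^2$ and $h\cdot Nh=-6\sigma^2$. Hence the flat-space operator is
\be\label{flat}
\cD_0(q)=q^4\big(\Pi_{\rm TT}+\alpha\,\Pi_\xi+2\omega\,\Pi_\sigma\big)\,,
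\ee
with projectors that depend only on the direction of $q$. Throughout we take $\omega>0$, so that the spectrum is non-negative.

Let $r$ be any smooth, non-increasing function on $[0,\infty)$ with $r(0)=1$ and support $[0,z_0]$. The cutoffs for the graviton and for a ghost with kinetic operator $Y$ are\footnote{Equivalently, all fields are regulated at the common scale $\kappa=k/s$ with the common profile $\tilde r(z)=s^4r(z/s^4)$, since $\cR^h_k=\frac{\kappa^4}{2\lambda}N\tilde r(\cD/\kappa^4)$ and $\cR_k^{\rm gh}=\kappa^2\tilde r(Y/\kappa^2)$. Large $s$ thus corresponds to a wide profile.}
\be\label{cutoff}
\cR_k^h=\frac{k^4}{2\lambda}\,N\,r\big(\cD/k^4\big)\,,\qquad
\cR_k^{\rm gh}=s^2k^2\,r\big(Y/s^2k^2\big)\,.
\ee
We carry out the $t$-derivatives, denoted by a dot, and then use units in which $k=1$. The flow equation becomes $\p_t\Gamma_k^{\rm gr}=\cS_h+\cS_{\rm gh}$, with
\be\label{traces}
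\begin{split}
\cS_h&=\half\Tr\Big[\Big(\cD+r(\cD)+\mu+\sum_{i\neq0}x_iV_i\Big)^{-1}
\Big(4r(\cD)-4\cD r'(\cD)-\frac{\dot\lambda}{\lambda}\,r(\cD)+\dot\omega\,\p_\omega r(\cD)\Big)\Big]\,,\\
\cS_{\rm gh}&=-\Tr\,w\big(Y_{-1}/s^2\big)-\half\Tr\,w\big(Y_\zeta/s^2\big)\,,\qquad
w(z)=\frac{2\,(r-zr')}{z+r}\,.
\end{split}
\ee
Here $V_i$ is $2N$ times the Hessian of the invariant multiplying $u_i$, and
\be
\mu=-\lambda g_0\,,\qquad x_i=\lambda g_i\quad(i\neq0)\,.
\ee
No term has been dropped in \eqref{traces}. The ghost trace depends on $s$ but not on the couplings. The graviton trace does not depend on $s$ and, apart from $\dot\lambda/\lambda$ and $\dot\omega$, contains the couplings only through $X=(\mu,\omega,x_i)$.

\bigskip

We first show that these traces have a derivative expansion whose coefficients are smooth in $X$. We define them by their vertices, setting $\gb_{\mu\nu}=\delta_{\mu\nu}+\phi_{\mu\nu}$ and expanding in $\phi$. A smooth function $f$ of compact support is applied to an operator through the Helffer-Sj\"ostrand formula \cite{Davies},
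\be\label{HS}
f(\cD)=\frac1\pi\int d^2z\;\p_{\bar z}\tilde f(z)\,(\cD-z)^{-1}\,,
\ee
where $\tilde f$ is a compactly supported extension of $f$ to the complex plane such that $\p_{\bar z}\tilde f$ vanishes to all orders on the real axis. At a given order in $\phi$, the resolvent is a finite sum of chains of matrices $(\cD_0(q+P)-z)^{-1}$ joined by polynomial vertices, the $P$ being partial sums of external momenta. The matrix $\cD_0$ is polynomial in the momentum and in $\omega$, and by \eqref{flat} its resolvent is bounded by ${\rm const}/|{\rm Im}\,z|$. Derivatives with respect to the momenta or $\omega$ only add further resolvents and polynomials, so every term of \eqref{HS} is smooth in these variables. Moreover, a term vanishes when all the $q+P$ lie outside the ball $\min(1,\alpha,2\omega)\,q^4\le z_0$, because the chain is then holomorphic in $z$ over the support of $f$.

For bounded external momenta, each vertex of $\cS_h$ is thus an integral over a bounded range of loop momenta. Its integrand consists of smooth factors and of flat propagators, the inverses of
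\be\label{invprop}
\cD_0+r(\cD_0)+\mu+\sum_{i\neq0}x_iV_i\big|_{\phi=0}\,.
\ee
Let $\cU$ be the set of $X$ with $\omega>0$ for which \eqref{invprop} is invertible throughout the ball. This set is open. It contains all points with $\mu\ge0$ and $x_i=0$, where the eigenvalues are of the form $z+r(z)+\mu>0$. For $X\in\cU$ and small external momenta the vertices are jointly smooth in both. Zeros of \eqref{invprop} at large momenta, which high-order truncations generically have, play no role.

The Ward identities of background diffeomorphisms are homogeneous in the momenta. The Taylor terms of degree $d$ of all vertices therefore form an invariant local functional by themselves. In four dimensions such a functional is the integral of a polynomial in the curvature and its covariant derivatives \cite{BDK}, hence a combination of our basis invariants with $d_j=d$. The same reasoning applies to $\cS_{\rm gh}$, where the dependence on $s$ follows from dimensional analysis. The $\beta$-functions at order $2n$ are consequently determined by
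\be\label{beta}
16\pi^2\big[\dot g_j+(4-d_j)\,g_j\big]=s^{4-d_j}\gamma_j+A_j(X)+K_j(X)\,\frac{\dot\lambda}{\lambda}+M_j(X)\,\dot\omega\,,
\ee
where the $\gamma_j$ are constants and $A_j,K_j,M_j$ are smooth on $\cU$. None of them depends on $s$.

Only a few of these coefficients are needed explicitly. We write $B_4(\cdot)/16\pi^2$ for the density of the $\tau$-independent term in the heat trace $\Tr\,e^{-\tau(\cdot)}$, modulo total derivatives. The standard expansion \cite{Vassilevich,CPR} gives
\be
16\pi^2\,\Tr\,w\big(Y_\zeta/s^2\big)=\int d^4x\sqrt g\,\Big[4Q_2s^4+\big(\tfrac23-\zeta\big)Q_1s^2R+2B_4(Y_\zeta)+\ldots\Big]\,,
\ee
where $Q_1=\int_0^\infty w\,dz$ and $Q_2=\int_0^\infty zw\,dz$ are positive, and
\be
\begin{split}
B_4(Y_\zeta)&=-\tfrac{11}{180}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+\big(\tfrac{\zeta^2}2-\tfrac1{45}\big)R_{\mu\nu}R^{\mu\nu}+\big(\tfrac1{18}-\tfrac\zeta6\big)R^2\\
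&=\big(\tfrac{\zeta^2}4-\tfrac2{15}\big)C^2+\big(\tfrac1{36}+\tfrac{\zeta^2-\zeta}6\big)R^2+\big(\tfrac{13}{180}-\tfrac{\zeta^2}4\big)E\,.
\end{split}
\ee
Combining the two ghost traces we obtain
\be\label{gammas}
\gamma_0=-6Q_2\,,\qquad\gamma_1=-\half(4-\zeta)\,Q_1\,,\qquad\gamma_a=-\rho_a\,,
\ee
where $\rho_C$ and $\rho_R$ are the coefficients of $C^2$ and $R^2$ in $2B_4(Y_{-1})+B_4(Y_\zeta)$,
\be\label{rho}
\rho_C=\frac1{10}+\frac{\zeta^2}4\,,\qquad\rho_R=\frac34-\frac{\zeta(1-\zeta)}6\,.
\ee

From the graviton trace we need $A_C$ and $A_R$ at $x_i=0$. They are contained in $\half\Tr\,W(\cD)$, with $W=4(r-zr')/(z+r+\mu)$. For any smooth, rapidly decreasing $f$, the four-derivative part of $\Tr f(c\,\cD)$ is independent of $c>0$, since $\cD$ contains no scale. Differentiating in $c$ shows that this part vanishes for functions of the form $zf'(z)$, and every smooth, rapidly decreasing function that vanishes at the origin is of this form. Applying this to $W(z)-W(0)e^{-z}$, we find that the four-derivative part of $16\pi^2\cdot\half\Tr\,W(\cD)$ has the density
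\be\label{gravB4}
\half W(0)\,B_4(\cD)=\frac{2B_4(\cD)}{1+\mu}\,.
\ee
The coefficient $B_4(\cD)$ is fixed by the logarithmic one-loop divergence of the curvature-squared action, which is not affected by the constant matrix $N/2\lambda$. This divergence is known \cite{AB,BS},
\be\label{oneloop}
\begin{gathered}
2B_4(\cD)-2B_4(Y_{-1})-B_4(Y_\zeta)=b_C\,C^2+b_R\,R^2-\tfrac{196}{45}\,E\,,\\
b_C=\tfrac{133}{20}\,,\qquad b_R=\tfrac5{36}\big(8\omega^2+12\omega+1\big)\,,
\end{gathered}
\ee
and it is the same in all linear background gauges, including \eqref{gf} (see eqs.~(8), (15) and (38) of \cite{BS}).\footnote{As a check, take a Ricci-flat background, $\alpha=1$ and $\omega=\half$. Then $\cD$ is the square of the Lichnerowicz Laplacian, and $B_4(\cD)=\frac{19}{18}C^2$. The left-hand side of \eqref{oneloop} is $(\frac{380}{180}+\frac{33}{180})C^2$, in agreement with $\frac{133}{20}-\frac{196}{45}=\frac{413}{180}$.}
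Eqs.~\eqref{gammas}--\eqref{oneloop} now yield, for every profile $r$ and every $\alpha$,
\be\label{marginal}
\gamma_a+A_a\big|_{x_i=0}=\frac{b_a+\rho_a}{1+\mu}-\rho_a=\frac{b_a-\mu\,\rho_a}{1+\mu}\,.
\ee
At $\mu=0$ this is the universal one-loop running. Writing $b_R=\frac5{72}[(4\omega+3)^2-7]$, we see that both expressions vanish at exactly one point with $\omega>0$,
\be\label{mu0}
\mu_0=\frac{133}{2+5\zeta^2}\,,\qquad 4\omega_0+3=\sqrt{7+\tfrac{72}5\,\mu_0\,\rho_R}\;.
\ee
The root $\omega_0$ is positive because $\mu_0\ge19$ and $\rho_R\ge\frac{17}{24}$. For $\zeta=1$, for instance, $\mu_0=19$ and $\omega_0=\frac14\big(\sqrt{1061/5}-3\big)\approx2.89$.

\bigskip

We can now construct the fixed point. Set $\eps=s^{-2}$ and $y_j=16\pi^2\eps^2g_j$. The variables $X$ are ratios of the $y_j$,
\be\label{ratios}
\mu=-\frac{y_0}{2y_C}\,,\qquad\omega=-\frac{3y_R}{2y_C}\,,\qquad x_i=\frac{y_i}{2y_C}\,,
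\ee
and $\dot\lambda/\lambda=-\dot y_C/y_C$. Thus \eqref{beta} takes the form
\be\label{yflow}
\dot y_j=(d_j-4)\,y_j+\eps^{d_j/2}\gamma_j+\eps^2\Big[A_j+\sum_bL_{jb}\,\dot y_b\Big]\,,
\ee
where $A_j$ and $L_{jb}$ are smooth functions of $y$ alone. For small $\eps$ the two marginal equations can be solved for $\dot y_C$ and $\dot y_R$, and we arrive at
\be\label{normal}
\dot y_i=(d_i-4)\,y_i+\eps^{d_i/2}\gamma_i+\eps^2H_i(y,\eps)\,,\qquad\dot y_a=\eps^2H_a(y,\eps)\,.
\ee
Here $H_a=\sum_b[(1-\eps^2L)^{-1}]_{ab}(\gamma_b+A_b)$, with $L$ restricted to its marginal $2\times2$ block, and $H_i=A_i+\eps^2\sum_bL_{ib}H_b$. Since the $d_i$ are even, the right-hand sides are smooth in $(y,\eps)$, also at $\eps=0$.

For $\eps>0$ the fixed points are the solutions of
\be\label{FPeq}
(d_i-4)\,y_i+\eps^{d_i/2}\gamma_i+\eps^2H_i=0\,,\qquad H_a=0\,.
\ee
At $\eps=0$ the first set of equations gives $y_0=\gamma_0/4$ and $y_i=0$ for $i\ne0$. The $H_a$ then reduce to \eqref{marginal}, so that \eqref{FPeq} is solved by
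\be\label{seed}
y_0=-\tfrac32Q_2\,,\qquad y_C=\frac{3Q_2}{4\mu_0}\,,\qquad y_R=-\tfrac23\,\omega_0\,y_C\,,\qquad y_i=0\quad(i\neq0)\,.
\ee
At this point the Jacobian of \eqref{FPeq} is block triangular. Its diagonal blocks are ${\rm diag}(d_i-4)$ and $J_{ab}=\p H_a/\p y_b$, for which \eqref{marginal} and \eqref{ratios} give
\be\label{J}
J=\frac1{(1+\mu_0)\,y_C}
\begin{pmatrix}
\frac{133}{20}&0\\[1mm]
\mu_0\rho_R-\frac59\,\omega_0(4\omega_0+3)\;&-\frac56(4\omega_0+3)
\end{pmatrix}.
\ee
Both blocks are invertible, whatever the value of $n$. By the implicit function theorem, \eqref{seed} extends to a locally unique solution $y^*(\eps)$, smooth in $\eps$, for all sufficiently small $\eps$. Inserting it back into \eqref{FPeq} and returning to the original couplings, we obtain the NGFP
\be\label{NGFP}
\begin{gathered}
\lambda^*=\frac{32\pi^2\mu_0}{3Q_2\,s^4}\,\big[1+O(s^{-2})\big]\,,\qquad\omega^*=\omega_0+O(s^{-2})\,,\\[1mm]
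g_0^*=-\frac{3Q_2}{32\pi^2}\,s^4+O(1)\,,\qquad g_1^*=-\frac{(4-\zeta)\,Q_1}{64\pi^2}\,s^2+O(1)\,,\qquad g_i^*=O(1)\quad(d_i\ge6)\,.
\end{gathered}
\ee
At every finite $s>s_n$ the couplings $\lambda^*$, $\omega^*$ and $G^*$ are positive and finite, while $\Lambda^*$ is negative. The fixed point is therefore distinct from the asymptotically free one of \cite{CP,Niedermaier}, which has $\lambda^*=0$. The couplings with $d_i\ge6$ have $y_i^*=O(\eps^2)$, and so perturb the four-derivative equations only at this order. Including them changes $\lambda^*$ and $\omega^*$ by a relative amount $O(s^{-4})$.

The fixed point is also unique in a wider sense. Consider any sequence of fixed points with $s\to\infty$ and $\lambda\neq0$ for which $X$ stays in a compact subset of $\cU$. The $A_j$ are then bounded, and \eqref{beta} implies the second line of \eqref{NGFP}. Hence $\lambda=-\mu/g_0=O(s^{-4})$, and all $x_i$ tend to zero. By \eqref{marginal}, $(\mu,\omega)$ tends to $(\mu_0,\omega_0)$. Thus $y$ approaches \eqref{seed}, and the sequence eventually coincides with \eqref{NGFP}.

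\bigskip

We turn to the stability coefficients $\theta$, defined as minus the eigenvalues of the matrix ${\bf B}=\p\dot y/\p y$ at the fixed point. By \eqref{normal}, ${\bf B}={\rm diag}(d_j-4)+O(\eps^2)$. Gershgorin's theorem places its eigenvalues within $O(\eps^2)$ of the numbers $d_j-4$, with the same multiplicities. To resolve the two eigenvalues near zero we extract a factor $\eps^2$ from each of the two marginal rows,
\be\label{det}
\det\big({\bf B}-\eps^2\nu\big)=\eps^4\,\Big[\det(J-\nu)\prod_i(d_i-4)+O(\eps)\Big]\,.
\ee
The eigenvalues of \eqref{J} are real, simple and of opposite sign, so the same holds for the two small eigenvalues of ${\bf B}$. Using $\eps^2/y_C=2\lambda/16\pi^2$ we find
\be\label{stab}
\begin{gathered}
\theta_0=4+O(s^{-4})\,,\qquad\theta_1=2+O(s^{-4})\,,\qquad\theta_i=4-d_i+O(s^{-4})\quad(d_i\ge6)\,,\\[1mm]
\theta_R=\frac{5\,(4\omega_0+3)}{3\,(1+\mu_0)}\,\frac{\lambda^*}{16\pi^2}+O(s^{-6})\,,\qquad
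\theta_C=-\frac{133}{10\,(1+\mu_0)}\,\frac{\lambda^*}{16\pi^2}+O(s^{-6})\,.
\end{gathered}
\ee
The coefficients $\theta_0$, $\theta_1$ and $\theta_R$ are real and positive, and all others have negative real part. This completes the proof of our main result.

By the stable manifold theorem, the trajectories which reach the NGFP as $k\to\infty$ form a three-dimensional surface. As $\eps\to0$ the eigenvectors of $\theta_0$ and $\theta_1$ approach the $y_0$ and $y_1$ axes. That of $\theta_R$ approaches the $y_R$ axis, because $J$ is lower triangular. Near the fixed point the critical surface is therefore a graph over $(g_0,g_1,g_R)$. Asymptotic safety determines the Weyl-squared coupling, and all couplings with six or more derivatives, in terms of these three.

\bigskip

The bound $s_n$ may grow with $n$, and the derivative expansion need not converge even in scalar theories \cite{Morris}. We therefore repeat the construction without the ansatz \eqref{ansatz}, order by order in $\eps$. Let $\cV$ be the space of all $O(4)$- and diffeomorphism-invariant formal series in $\phi$ whose vertices are arbitrary smooth functions of the dimensionless momenta, and let $\cV'$ be the subspace without Taylor terms of degree four. We decompose the rescaled action as
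\be
\cY\equiv16\pi^2\eps^2\,\Gamma_k^{\rm gr}=\int d^4x\sqrt g\,\big(y_C\,C^2+y_R\,R^2\big)+\cY'\,,\qquad\cY'\in\cV'\,.
\ee
The numbers $d_j$ in \eqref{yflow} are replaced by the operator $\hat d=\sum p\cdot\p_p$ acting on the vertices, and the fixed point equation reads
\be\label{full}
(4-\hat d)\,\cY'=\sum_{d\neq4}\eps^{d/2}\gamma^{(d)}+\eps^2A'[\cY]\,,\qquad\gamma_a+A_a[\cY]=0\,.
\ee
Here $\gamma^{(d)}$ is the part of $16\pi^2\cS_{\rm gh}|_{s=1}$ with $d$ derivatives. The functional $A[\cY]$, with components $A'$ and $A_a$, is $16\pi^2\cS_h$ at $\dot\lambda=\dot\omega=0$, with $\mu+\sum x_iV_i$ replaced by $N/y_C$ times the Hessian of $\cY'$.

We look for a solution $\cY=\sum_m\eps^m\cY_m$, with $\cY_0$ given by \eqref{seed}. When $A[\cY]$ is expanded in $\eps$, the only propagator that occurs is $(\cD_0+r(\cD_0)+\mu_0)^{-1}$, which exists at all momenta. The loop integrals again extend over bounded regions, so every coefficient of the expansion lies in $\cV$.

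Next, $4-\hat d$ is invertible on $\cV'$. On the Taylor terms of degree zero and two it acts as multiplication by $4$ and $2$, and odd degrees are absent by $O(4)$ invariance. On the remainder, whose vertices $f$ are $O(p^6)$, the inverse is
\be
f(p)\;\longmapsto\;-\int_0^1\frac{d\tau}{\tau^5}\,f(\tau p)\,,
\ee
as an integration by parts shows. This map preserves smoothness, and also the Ward identities, since these are homogeneous. There is no kernel, because a smooth function that is homogeneous of degree four is a quartic polynomial.

Suppose now that $\cY_0,\dots,\cY_{m-1}$ are known. At order $\eps^m$ the first equation in \eqref{full} determines $\cY'_m$. The second then takes the form $\sum_bJ_{ab}\,y_{b,m}=\text{known terms}$, and determines the marginal part of $\cY_m$. By induction, \emph{the untruncated single-metric equation has a unique fixed point in the form of a power series in $s^{-2}$ which starts with \eqref{seed}.} The series is formal, and we do not claim that it converges.

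No further relevant perturbations arise in this setting. Consider an eigenperturbation which, together with its exponent $\theta$, is a power series in $\eps$. Its leading term is an eigenfunction of $\hat d$ with smooth vertices, hence a local invariant with a definite number $d$ of derivatives. Projecting the linearized flow onto degree $d$ gives $\theta=4-d+O(\eps^2)$. For $d=4$, the $\eps^2$ term of this projection is the eigenvalue equation of $J$. The only possible exponents are thus again of the form \eqref{stab}.

\bigskip

Our result also bears on the poltergeist. Its flat-space mass parameter is $m_2^2=\lambda/(16\pi G)$, and that of the scalar mode is $m_0^2=m_2^2/(2\omega)$. The discussion in \cite{BMS} distinguished two cases according to the sign of $\lambda^*$, which could not be computed there. At the fixed point \eqref{NGFP},
\be
\frac{m_2^2}{k^2}=-\lambda^*g_1^*=\frac{(4-\zeta)\,\mu_0\,Q_1}{6\,Q_2\,s^2}\,\big[1+O(s^{-2})\big]\,.
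\ee
At every order of the expansion, both masses have the non-tachyonic sign and grow in proportion to $k$. This is the case in which the poltergeist was argued in \cite{BMS} to decouple. That argument identifies $k$ with a physical momentum, which is not reliable in general \cite{Donoghue,Knorr2}, and we draw no conclusion about unitarity.

In summary, the single-metric flow of higher-derivative gravity has an interacting fixed point with a three-dimensional critical surface at every order of the derivative expansion. This is the dimension found at four derivatives in \cite{BMS,FOP}. It holds for all profiles $r$ and all gauges \eqref{gf} once $s$ is large enough. The result does not prove that the exact theory is asymptotically safe, and two limitations should be kept in mind. First, we have not estimated $s_n$, nor followed the fixed point down to $s=1$. In particular we have not shown that it is connected to those of \cite{BMS,FOP}, which have $\Lambda^*>0$. Second, the magnitudes of $\theta_R$ and $\theta_C$, though not their signs, depend on the cutoff and on $\zeta$, whereas exact critical exponents cannot. This dependence persists in \eqref{full}, so it is not caused by omitted curvature invariants. It points instead to the single-metric approximation, which is known to be able to produce spurious fixed points in scalar theories \cite{BDM}. For the present fixed point the truncation of $\Gamma_k^{\rm gr}$ is under control, and the separate dependence of $\Gamma_k$ on the background metric and on the ghosts is what remains to be examined.

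\end{document}
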